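\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tf}{\tilde{f}}

\begin{document}
\title{Strategyproof Linear Regression by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Podimata, Procaccia, and Shah (2018) introduced \emph{generalized resistant hyperplane} mechanisms for linear regression, and proved that they are well defined and \emph{group strategyproof} in every dimension. We give a simpler, self-contained proof of this theorem in three short steps. The hyperplane exists because a multidimensional bisection converges to it. It is unique because a surjective linear map between spaces of equal finite dimension is injective. Group strategyproofness then follows from uniqueness. The proof uses no counting of hyperplanes, no fixed point or Ham Sandwich theorem, and no general position assumption.
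\end{abstract}

\section{Introduction}

When the people who supply training data are affected by the fitted model, they may have a reason to distort what they report. A \emph{group strategyproof} learning rule removes this reason, even for people who can coordinate. For fitting a single number, the median is such a rule. For fitting a line, one can split the data into a left group and a right group, and choose the line whose median residual in each group is zero. This is the \emph{resistant line} of robust statistics~\cite{JV85}.

Chen, Podimata, Procaccia, and Shah~\cite{CPPS18} carried this construction to every dimension. Their main result is that the resulting \emph{generalized resistant hyperplane} (GRH) mechanisms are well defined and group strategyproof. The purpose of this paper is to give a simpler proof.

\subsection{Our Model and Results}

Each agent has a public point in $\R^d$ and a private response, and wants the fitted value at her point to be close to her response. A GRH mechanism fixes $d+1$ well separated groups of agents, and returns the hyperplane that makes a prescribed order statistic of the residuals vanish in each group. One must show that this hyperplane exists, that it is unique, and that no coalition can profitably move it.

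The original proof starts from a characterization of well separated sets in terms of flats, quoted from the literature~\cite[Proposition~5]{CPPS18}. From this it derives a comparison lemma for pairs of hyperplanes (Lemma~7 there), and then uniqueness. Existence is the longest part: it compares the edge counts of two bipartite graphs built on all hyperplanes that meet every group (Proposition~8). The comparison lemma is then used again, to locate a manipulator who loses (Theorem~9).

We begin at the other end, with existence, which turns out to follow directly from the definition of separation. Each later step uses only the one before it.
\begin{enumerate}
\item \emph{Existence} (Lemma~\ref{lem:bisection}). Each group says whether the current hyperplane is too low or too high. Separation supplies a correction that moves the right way for all groups at once, and so shrinks a bound on the error by a constant factor.
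\item \emph{Uniqueness} (Proposition~\ref{prop:unique}). For groups of size one, existence says that a square linear system is always solvable. Its kernel is therefore trivial, and this yields uniqueness for groups of any size.
\item \emph{Group strategyproofness} (Theorem~\ref{thm:main}). If no manipulator loses, then the old and new hyperplanes both solve one auxiliary instance, so they coincide.
\end{enumerate}
The characterization by flats, the comparison lemma, and both graphs are no longer needed. The tools that remain are the geometric series and the rank--nullity theorem. Ties and degenerate configurations need no separate treatment.

\subsection{Related Work}

Incentives in regression were studied by Perote and Perote-Pe\~na~\cite{PP04} for lines, and by Dekel, Fischer, and Procaccia~\cite{DFP10} for $L_1$ risk minimization. Huang et al.~\cite{HPMTC26} recently determined the best approximation to least squares that a strategyproof mechanism can achieve. The closest work to ours is~\cite{CPPS18}, from which we take the mechanisms and the theorem. We know of no later proof of that theorem.

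Existence and uniqueness of resistant hyperplanes is a close relative of the $\alpha$-Ham Sandwich Theorem, on cutting prescribed amounts from well separated sets. For measures, that theorem has been proved using Brouwer's theorem~\cite{BHJ08}, the Poincar\'e--Miranda theorem~\cite{Bre10}, and degree theory~\cite{ST21}. For point sets in weak general position, Steiger and Zhao~\cite{SZ10} deduce existence from uniqueness by the pigeonhole principle. Borzechowski et al.~\cite{BHHSW26} report an apparent gap in the uniqueness argument of~\cite{SZ10}, and give two new proofs. The first combines the theorem for measures with unique sink orientations of grids. The second obtains existence from the Poincar\'e--Miranda theorem, and uniqueness by counting. These papers do not address incentives, and we use none of their results.

Several of our ingredients have precedents. Fixing one hyperplane for each sign pattern is also the first step in~\cite{ST21} and in the second proof of~\cite{BHHSW26}, where these hyperplanes become the corners of a cube for a topological argument. We instead add them up in a geometric series, in the manner of the textbook proofs of the Tietze extension theorem and the open mapping theorem. In the plane, fitting a resistant line by repeated corrections goes back to Tukey; see~\cite{JV85}. Looking at where two hyperplanes agree within the convex hull of each group is the idea behind the comparison lemma of~\cite{CPPS18}. Finally, our last step is a monotonicity argument of a kind familiar in social choice~\cite{DHM79}, and the device of moving misreports onto the new regression function appears in the analysis of $L_1$ risk minimization~\cite{DFP10,CPPS18}.

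\section{Model}
\label{sec:model}

We work in the model of~\cite{CPPS18}. Write $[m]=\{1,\dots,m\}$, and let $\min^k$ denote the $k$th smallest entry of a list, counted with multiplicity. A \emph{hyperplane} is an affine function $f:\R^d\to\R$. Hyperplanes form a vector space of dimension $d+1$.

\paragraph{Strategic setting.} Each agent $i\in N=[n]$ has a public point $x_i\in\R^d$ and a private response $y_i\in\R$. A mechanism maps each profile of reported responses to a hyperplane $f$. The \emph{outcome} for agent $i$ is $f(x_i)$, and her \emph{residual} at a profile $y$ is $y_i-f(x_i)$.

\paragraph{Agent preferences.} Preferences over outcomes are single-peaked with peak $y_i$: agent $i$ strictly prefers $a$ to $b$ whenever $y_i\le a<b$ or $y_i\ge a>b$. Nothing is assumed about how she compares outcomes on opposite sides of her peak. (Appendix~\ref{app:indifference} discusses indifference on one side of the peak.)

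\paragraph{Game-theoretic desiderata.} We use the strong form of resistance to coalitions.

\begin{definition}[Group Strategyproofness]
Consider a coalition $C\subseteq N$, a profile $y$ in which the members of $C$ report truthfully, and a profile $\ty$ that agrees with $y$ outside $C$. A mechanism is \emph{group strategyproof} if passing from $y$ to $\ty$ never makes some member of $C$ strictly better off while making no member strictly worse off.
\end{definition}

\section{Generalized Resistant Hyperplane Mechanisms}
\label{sec:grh}

Fix nonempty, pairwise disjoint groups $S_1,\dots,S_{d+1}\subseteq N$, and ranks $k_t\in[|S_t|]$. Let $X_t=\{x_i:i\in S_t\}$.

\begin{definition}[Publicly Separable Groups]\label{def:sep}
The groups are \emph{publicly separable} if for every $\sigma\in\{-1,+1\}^{d+1}$ there is an affine function $u_\sigma$ such that $\sigma_t u_\sigma>0$ on $X_t$ for all $t\in[d+1]$.
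\end{definition}

This restates the condition of~\cite{CPPS18}, that any two disjoint subfamilies of $X_1,\dots,X_{d+1}$ can be strictly separated in $\R^d$. Indeed, take for $u_\sigma$ an affine function whose zero set separates the sets with $\sigma_t=+1$ from those with $\sigma_t=-1$, or a constant if all signs agree.

\begin{definition}[GRH Mechanisms]
Given a profile $y$ and a hyperplane $f$, let
\[
q_t(f)=\textstyle\min^{k_t}_{i\in S_t}\,\bigl(y_i-f(x_i)\bigr).
\]
We call $f$ \emph{resistant} for $y$ if $q_t(f)=0$ for all $t\in[d+1]$. For publicly separable groups, the \emph{GRH mechanism} returns the resistant hyperplane for the reported profile.
\end{definition}

We use two facts about the $k$th smallest of $m$ numbers.
\begin{itemize}
\item[(F1)] If an amount in $[a,b]$ is subtracted from each number, then an amount in $[a,b]$ is subtracted from the $k$th smallest. This holds because $\min^k$ is monotone and commutes with adding a constant. In particular, $\min^k$ is continuous.
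\item[(F2)] If the $k$th smallest is zero, it remains zero when each number either keeps its sign or becomes zero. Indeed, $\min^k=0$ means that at least $k$ numbers are nonpositive and at least $m-k+1$ are nonnegative, and neither count goes down.
\end{itemize}

\subsection{Existence and Uniqueness}

\begin{lemma}[Bisection Lemma]\label{lem:bisection}
If the groups are publicly separable, then every profile $y$ has a resistant hyperplane.
\end{lemma}

\begin{proof}
The finitely many numbers $\sigma_t u_\sigma(x_i)$ with $i\in S_t$ are positive. After scaling the functions $u_\sigma$, they all lie in $[\eps,1-\eps]$ for some $\eps>0$.

Suppose that $|q_t(f)|\le E$ for all $t$. Let $\sigma_t=+1$ if $q_t(f)\ge0$ and $\sigma_t=-1$ otherwise, so that $\sigma_tq_t(f)\in[0,E]$. By (F1), adding $Eu_\sigma$ to $f$ lowers $\sigma_tq_t$ by an amount in $[\eps E,(1-\eps)E]$. Hence
\[
|q_t(f+Eu_\sigma)|\le(1-\eps)E\qquad\text{for all }t.
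\]
Start from $f=0$ and $E=\max_i|y_i|$, and repeat this step, multiplying $E$ by $1-\eps$ each time. The step sizes form a geometric series and there are finitely many $u_\sigma$, so the hyperplanes converge. By continuity, every $q_t$ vanishes at the limit.
\end{proof}

For $d=0$ and $u_{\pm}=\pm1/2$, this is ordinary bisection for the $k_1$th smallest report. We next apply the lemma to groups of size one.

\begin{proposition}\label{prop:unique}
If the groups are publicly separable, then the resistant hyperplane for each profile is unique.
\end{proposition}

\begin{proof}
Let $f$ and $f+g$ both be resistant. Since $q_t(f)=q_t(f+g)$, (F1) shows that $g$ is neither positive throughout $X_t$ nor negative throughout $X_t$. So $g$ vanishes at some point $z_t$ in the convex hull of $X_t$.

By convexity, $\sigma_tu_\sigma(z_t)>0$ for all $\sigma$ and $t$, so single agents placed at $z_1,\dots,z_{d+1}$ form publicly separable groups. For these groups, Lemma~\ref{lem:bisection} says that the linear map $h\mapsto(h(z_1),\dots,h(z_{d+1}))$ from hyperplanes to $\R^{d+1}$ is surjective. Both spaces have dimension $d+1$, so the map is injective, and $g=0$.
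\end{proof}

\subsection{Group Strategyproofness}

The main theorem now requires no further geometry.

\begin{theorem}[\cite{CPPS18}]\label{thm:main}
Every GRH mechanism is well defined and group strategyproof. Moreover, a coalition that changes the hyperplane makes at least one of its members strictly worse off.
\end{theorem}

\begin{proof}
The mechanism is well defined by Lemma~\ref{lem:bisection} and Proposition~\ref{prop:unique}. Suppose that a coalition $C$ changes the profile from $y$ to $\ty$ and the hyperplane from $f$ to $\tf$, and that no member is strictly worse off. Then each member's outcome stays put or moves in the direction of her peak:
\begin{equation}\label{eq:toward}
\tf(x_i)-f(x_i)\ \text{ is zero or has the sign of }\ y_i-f(x_i)\qquad\text{for all }i\in C.
\end{equation}
Define a profile $y^*$ by $y^*_i=\tf(x_i)$ for $i\in C$, and $y^*_i=y_i=\ty_i$ for $i\notin C$. In passing from $\ty$ to $y^*$, each residual under $\tf$ is unchanged or becomes zero. In passing from $y$ to $y^*$, each residual under $f$ keeps its sign or becomes zero, by~\eqref{eq:toward}. By (F2), both $\tf$ and $f$ are resistant for $y^*$. Thus $\tf=f$ by Proposition~\ref{prop:unique}, and no member gains.
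\end{proof}

\section{Discussion}

The proof uses order statistics only through (F1) and (F2), so it covers more mechanisms at no extra cost. For each $t$, fix a nonempty family $\mathcal{W}_t$ of nonempty subsets of $S_t$, and aggregate the residuals $r_i$ of that group by $\min_{A\in\mathcal{W}_t}\max_{i\in A}r_i$. This is a minmax rule in the sense of Moulin~\cite{Mou80}, and taking all subsets of size $k_t$ recovers $\min^{k_t}$. The rule is monotone and commutes with adding a constant, which gives (F1). It vanishes exactly when some $A\in\mathcal{W}_t$ has only nonpositive residuals and every $A\in\mathcal{W}_t$ has a nonnegative one, which gives (F2). Theorem~\ref{thm:main} therefore holds for these mechanisms too.

Unlike the counting proof, ours takes a limit. In return it provides an iterative algorithm: after $j$ steps, every $|q_t|$ is at most $(1-\eps)^j\max_i|y_i|$, where $\eps$ depends only on the public data. This is not a polynomial time guarantee, because $\eps$ can be very small. It would be interesting to know which public data admit large groups with a large margin $\eps$.

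\appendix
\section{Indifference on One Side of the Peak}
\label{app:indifference}

Section~\ref{sec:model} uses the standard notion of single-peakedness, which is also the one needed in the last step of the proof of~\cite[Theorem~9]{CPPS18}. Read literally, the formula in Section~2 of that paper also allows indifference between distinct outcomes strictly on the same side of the peak.

Under that reading the theorem is false. Take $d=1$. Let $S_1$ consist of three agents at $x=0$ with peaks $0,1,2$, let $k_1=2$, and let $S_2$ be one agent at $x=1$. Suppose that the first agent is indifferent among all outcomes other than $0$. By reporting $2$, she moves the outcome at $x=0$ from $1$ to $2$. She loses nothing, and the third agent gains.

What remains true is that no coalition can make \emph{all} of its members strictly better off. Such a coalition would still satisfy~\eqref{eq:toward}, so the proof of Theorem~\ref{thm:main} gives $\tf=f$, a contradiction.

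\end{document}
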